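\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hol}{\hat{o}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Quot}{Quot}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}
\title{Picard groups of twisted open discs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any twisted form of the open unit disc over a complete
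subfield $K$ of $\Cp$. We show that the closed points generate a
subgroup of $\Pic(X)$ of rank $0$, $1$ or $\infty$. If $K/\Q_p$ is
finite, then $\Pic(X)$ is a pro-$p$ group. If moreover $\Cp$ splits $X$,
this group is finite exactly when a finite extension splits $X$, and
otherwise every closed point has infinite order. A $p$-divisible group
of this kind either has potentially good reduction or has
$\Z_p$-linearly independent closed points. For the character variety of
Schneider and Teitelbaum we determine the rank over every $K$: its
closed points are independent if and only if $K$ is not perfectoid.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a complete subfield of $\Cp$ and $\B$ the open unit disc. A
separated rigid space $X$ over $K$ is a {\it twisted disc} if
$X_\Omega\cong\B_\Omega$ for some complete extension $\Omega$ of $K$. We
then say that $\Omega$ {\it splits} $X$. By a theorem of A.~Ducros
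\cite{Du}, a form split by a finite tamely ramified extension is itself
an open disc. Wildly ramified forms are far from being classified, so it
is natural to ask what their Picard groups reveal about them.

The best known example comes from the $p$-adic Fourier theory of
Schneider and Teitelbaum \cite{ST}. Let $o$ be the ring of integers in a
finite extension $L\neq\Q_p$ of $\Q_p$. The locally $L$-analytic
characters of $o$ form a twisted disc $\hol$ which is split by $\Cp$ but
by no discretely valued field. T.~Schmidt \cite{Sch} proved for finite
$K/L$ that $\Pic(\hol_K)$ is profinite and that the unit section has
infinite order in it. In this note we extend his theorem to all twisted
discs split by $\Cp$ for which it can hold, and we sharpen it from one
point to all points.

\vskip8pt

Let $\Cl(X)\subseteq\Pic(X)$ be the subgroup generated by the closed
points. Our results are as follows.

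\vskip4pt
\noindent (A) {\it For every twisted disc over every $K$ the rank of
$\Cl(X)$ is $0$, $1$ or $\infty$. In rank one a finite divisor has
finite order if and only if its degree is zero} (Thm.~\ref{thm-rank}).

\vskip4pt
\noindent (B) {\it If $K/\Q_p$ is finite, $\Pic(X)$ is a pro-$p$ group.
Suppose in addition that $\Cp$ splits $X$. Then either a finite
extension splits $X$ and $\Pic(X)$ is finite, or no finite extension
splits $X$ and every closed point has infinite order}
(Thm.~\ref{thm-local}).

\vskip4pt
\noindent (C) {\it If, in the situation of {\rm (B)}, $X$ is a
$p$-divisible group, then either $X$ has potentially good reduction or
all its closed points are $\Z_p$-linearly independent in $\Pic(X)$}
(Thm.~\ref{thm-groups}).

\vskip4pt
\noindent (D) {\it Let $L\subseteq K\subseteq\Cp$ be any complete field.
If $K$ is not perfectoid, the closed points of $\hol_K$ are linearly
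independent in $\Pic(\hol_K)$. If $K$ is perfectoid, $\Cl(\hol_K)$ has
rank $0$ or $1$, according as the inertia group of $K$ has finite or
infinite image in the automorphisms of the Tate module of the dual
Lubin-Tate group} (Thm.~\ref{thm-char}).

\vskip8pt

The closed points of $\hol_K$ are the irreducible finite dimensional
locally analytic $K$-representations of $o$. So (D) says that over a
non-perfectoid field the annihilators of these representations generate
a free abelian subgroup of the ideal class group of the distribution
algebra. For finite $K/L$ we also find that $\Pic(\hol_K)$ contains free
modules of every finite rank over the Iwasawa algebra $\Z_p[[o^\times]]$
(Prop.~\ref{prop-iwasawa}).

We mention the closest other work. The divisor theory of $\hol_K$ for
general $K$ is due to Berger, Schneider and Xie \cite{BSX}. Picard
groups of certain wild forms of closed discs are studied in \cite{Sch2}
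and those of formal fibres in \cite{FvdP}. For the finiteness of Picard
groups of affinoid $p$-adic curves see \cite{Sch} and \cite{Sa}. Very
recently U.~Colovi\'c \cite{Co} showed that the bounded functions on
$\hol$ are the measures on $o$, a question studied in \cite{AB}; the
quadratic case was obtained independently in \cite{BSS}. The special
case $K=L$ of (D) could also be deduced from his theorem. We do not use
it, but Lemma \ref{lem-deep} borrows from \cite{Co} the idea of
estimating cyclotomic traces at torsion characters.

\vskip8pt

The article is organized as follows. In sect.~\ref{sec-prelim} we
exhaust $X$ by forms $X_n$ of closed discs. Our main tool, introduced in
sect.~\ref{sec-class}, is the norm $\eps_n$ of the residue map on the
$K$-rational differentials of $X_n$. If the $\eps_n$ stay away from
zero, functions can be projected from $\Omega$ to $K$ with bounded loss,
and this produces many principal divisors. If not, every bounded
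differential has total residue zero, and a principal finite divisor
forces a map to a projective curve. This gives (A). In
sect.~\ref{sec-local} we prove (B). As in \cite{Sch}, a point of finite
order yields a finite map to the disc; we combine this with Epp's
theorem. Sect.~\ref{sec-fourier} contains (C), which rests on the
$p$-adic monodromy theorem, and (D), which does not.

We end with two examples. They show that $\Pic(X)\cong\Z_p$ occurs over
a local field, and that infinite rank does not always mean independence.
Our methods are one dimensional. We have not been able to decide whether
a $\Cp$-form of a polydisc of higher dimension with torsion Picard group
must split over a finite extension.

\section{Preliminaries on twisted discs}\label{sec-prelim}

Let $\bar K$ be the algebraic closure of $K$ in $\Cp$, let $G_K$ be its
Galois group and normalize $|p|=p^{-1}$. Fix a twisted disc $X$ over $K$
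and an algebraically closed splitting field $\Omega\supseteq\Cp$. Let
$Z$ be a coordinate on $X_\Omega\cong\B_\Omega$ which vanishes at some
$\bar K$-point, the {\it origin}. If $X$ is a group, we take the unit
element as origin. We have
\[\Os(X_\Omega)^\times=\Omega^\times\cdot(1+Zo_\Omega[[Z]]).\]
Hence units have constant absolute value. A holomorphic function with
finitely many zeroes is a polynomial in $Z$ times a unit, and so is
bounded.

The group $D(X)$ of {\it finite divisors} is the free abelian group on
the closed points, with $\deg x=[K(x):K]$. A finite divisor is {\it
principal} if it is the divisor of a meromorphic function on $X$. The
quotient of $D(X)$ by these is $\Cl(X)\subseteq\Pic(X)$.

\begin{lem}
There is an admissible covering of $X$ by affinoids
$X_1\subset X_2\subset\dots$ such that $X_{n,\Omega}=\{|Z|\leq r_n\}$
with $r_n\uparrow1$, and such that each $X_n$ becomes a closed unit disc
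over a finite extension of $K$.
\end{lem}
\begin{proof}
Let $r'<1$ be so large that $|Z|<r'$ on all conjugates of the origin.
Choose a quasi-compact admissible open $V\subseteq X$ with
$V_\Omega\supseteq\{|Z|\leq r'\}$. It is a smooth separated curve
without proper components, hence affinoid \cite{FM}. The components of
$V_\Omega$ are subdomains of the affine line. Over an algebraically
closed field this property means that the semistable reduction is a tree
of rational curves. It therefore holds for the components of $V_{\Cp}$
as well.

Let $t$ be a resulting coordinate on the component of the origin,
vanishing at the origin. It maps $\{|Z|\leq r'\}$ isomorphically onto a
disc, and $|t|=c|Z|$ there with a constant $c$. Take $r<r'$ close to
$r'$ with $cr\in p^\Q$. We rescale $t$, extend it by a large constant to
the other components, and approximate. This gives
$t\in\Os(V)\otimes_KK'$, with $K'/K$ finite Galois, which identifies
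$\{|t|\leq1\}=\{|Z|\leq r\}$ with the closed unit disc. The finitely
many Galois conjugates of this domain are closed discs in $X_\Omega$
containing the origin. They are totally ordered by inclusion, hence
equal. So the domain is the base change of
$\{|N_{K'/K}(t)|\leq1\}\subseteq V$. Now let $r'$ tend to $1$.
\end{proof}

We fix such a covering. Let $A_n:=\Os(X_n)$, a Dedekind domain, and
$F_n:=\Quot(A_n)$. The element
$Z\in\varprojlim_nA_n\hat\otimes_K\Omega$ involves only countably many
elements of $\Omega$. So we may assume that $\Omega$ has a countable
dense subset, and we take $\Omega=\Cp$ whenever $\Cp$ splits $X$. The
Hahn-Banach theorem for spaces of countable type (\cite{NFA}, \S10)
gives, for any $y\in\Omega^\times$, a $K$-linear form
\begin{equation}\label{HB}
\lambda:\Omega\to K\quad\text{with}\quad\lambda(y)=1,\quad
\|\lambda\|\leq2/|y|.
\end{equation}

Any continuous $K$-linear form $\lambda$ on $\Omega$ induces an
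$A_n$-linear map
\[\lambda_*:=1\otimes\lambda:\Os(X_{n,\Omega})\longrightarrow A_n.\]
We extend it $F_n$-linearly to
$M_n:=F_n\otimes_{A_n}\Os(X_{n,\Omega})$. These maps are compatible for
varying $n$. By linearity they preserve any condition $\dv(g)\geq D$
with $D\in D(X)$.

Let $|\cdot|_n$ be the Gauss norm on the meromorphic functions of the
closed disc $X_{n,\Omega}$. If $z$ identifies $X_{n,\Omega}$ with the
closed unit disc, put $|g\,dz|_n:=|g|_n$. This does not depend on $z$.
Let $\res_n\eta$ be the sum of the residues of a meromorphic
differential $\eta$ at all points of $X_{n,\Omega}$. Then
\begin{equation}\label{res}
|\res_n\eta|\leq|\eta|_n,\qquad|dg|_n\leq|g|_n,\qquad
\res_n(dg/g)=\deg(\dv(g)|_{X_n}).
\end{equation}
For the first inequality write $\eta=h\,dz/P(z)$ with $P$ monic of norm
one, and apply Weierstrass division to $h$. We also note that
$|g-1|_n<1$ implies $\deg(\dv(g)|_{X_n})=0$. Indeed, $g$ is then a
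quotient of two power series of norm one with the same reduction.

\section{Class groups of twisted discs}\label{sec-class}

We put
\[\eps_n:=\sup_\eta\frac{|\res_n\eta|}{|\eta|_n}\in(0,1],\]
where $\eta$ runs through the nonzero meromorphic differentials on $X_n$
which are {\it defined over $K$}. We call $X$ {\it moderate} if
$\inf_n\eps_n>0$ and {\it deep} otherwise.

\begin{lem}\label{lem-key}
For $g\in M_n$ we have
$|\lambda_*g|_n\leq\eps_n^{-1}\|\lambda\|\,|g|_n$.
\end{lem}
\begin{proof}
We may assume that $a:=\lambda_*g\neq0$. Let $\eta$ be defined over $K$.
The linear form $h\mapsto\res_n(h\eta/a)$ is then defined over $K$, so
that
\[\res_n\eta=\res_n(\lambda_*(g)\,\eta/a)=\lambda(\res_n(g\eta/a)).\]
By (\ref{res}) we get
$|\res_n\eta|\leq\|\lambda\|\,|g|_n|\eta|_n/|a|_n$. Now take the
supremum over $\eta$.
\end{proof}

For $D\in D(X)$ with $D_\Omega=\sum m_\xi\,\xi$ let
$f_D:=\prod_\xi(Z-Z(\xi))^{m_\xi}$.

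\begin{lem}\label{lem-principal}
Choose $\lambda$ with $\lambda(1)=1$ and $\|\lambda\|\leq2$. Let $D$ be
a divisor of degree zero with support in $X_n$ such that
$|f_D-1|_n<\eps_n/2$. Then $\lambda_*f_D$ has divisor $D$ on $X_n$.
\end{lem}
\begin{proof}
By the preceding lemma $|\lambda_*f_D-1|_n<1$. So the divisor of
$\lambda_*f_D$ on $X_n$ has degree zero. It is also $\geq D$.
\end{proof}

\begin{prop}\label{prop-moderate}
If $X$ is moderate, every finite divisor of degree zero has finite order
in $\Cl(X)$.
\end{prop}
\begin{proof}
We have $f_D=\prod(1-Z(\xi)/Z)^{m_\xi}$. Hence there are $n_0$ and
$\theta<1$ with $|f_D-1|_n\leq\theta$ for all $n\geq n_0$. It follows
that $|f_D^{p^k}-1|_n\to0$ for $k\to\infty$, uniformly in $n\geq n_0$.
For large $k$ the function $\lambda_*(f_D^{p^k})$ therefore has divisor
$p^kD$ on all of $X$.
\end{proof}

We turn to the deep case. Let $\cA$ be the $K$-algebra of meromorphic
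functions $f$ on $X$ with finitely many poles and $\sup_n|f|_n<\infty$.

\begin{lem}\label{lem-residue}
Let $X$ be deep. If a meromorphic differential $\eta$ on $X$ has
finitely many poles and $\sup_n|\eta|_n<\infty$, the sum of its residues
is zero. If $u$ is a meromorphic function with finite divisor, then
$\deg\dv(u)=0$ and $u\in\cA$.
\end{lem}
\begin{proof}
For all large $n$ the sum of the residues is $\res_n\eta$, which has
absolute value $\leq\eps_n|\eta|_n$. This proves the first claim. By
(\ref{res}) it applies to $du/u$, so $D=\dv(u)$ has degree zero. Since
$u/f_D$ is a unit, $|u|_n$ is constant for large $n$.
\end{proof}

\begin{lem}\label{lem-curve}
Let $X$ be deep and suppose that some $f\in\cA$ has a pole.
\begin{itemize}
\item[(i)] Every bounded holomorphic function on $X$ is constant.
\item[(ii)] $\Quot(\cA)$ is the function field of a smooth projective
geometrically connected curve $Y$ over $K$. We thus have a nonconstant
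morphism $\varphi:X\to Y$.
\item[(iii)] If $\varphi$ has finite fibres, it is surjective on
$\bar K$-points.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $b$ be bounded, holomorphic and nonconstant. The residues of
$f^kP(b)\,db$ add up to zero for all $k\geq0$ and $P\in K[T]$, and hence
for $P\in\bar K[T]$. Let $\beta\in\bar K$ be the value of $b$ at some
pole of $f$. Let $E$ be the product of the fields of Laurent series at
those poles $\xi\in X(\bar K)$ with $b(\xi)=\beta$. Via $T\mapsto b$ it
is a finite algebra over $\bar K((T-\beta))$. Choose $P$ congruent to
$(T-\beta)^j$ to high order at $\beta$, and to $0$ to high order at the
other values of $b$ on the poles. This gives
\[\res_\beta\big(\Tr_E(f^k)(T-\beta)^jdT\big)=0\qquad(j,k\geq0).\]
So all the traces $\Tr_E(f^k)$ lie in $\bar K[[T-\beta]]$. By Newton's
identities $f\in E$ is integral over this ring, which is absurd.

(ii) By (i) an element of $\cA$ is determined up to a constant by its
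principal parts. Hence the elements with poles bounded by an effective
$D\in D(X)$ form a space of dimension $\leq\deg D+1$. Let $m$ be the
degree of the polar divisor of $f$, and let $g_1,\dots,g_s\in\cA$ be
linearly independent over $K(f)$. Counting the $f^jg_i$ with
$0\leq j\leq N$ gives $s(N+1)\leq mN+O(1)$, so $s\leq m$. Thus
$\Quot(\cA)$ is finite over $K(f)$. The field $K$ is algebraically
closed in it, since $X$ is geometrically connected.

(iii) Suppose that $\varphi$ misses a closed point $y$. A nonconstant
rational function on $Y$ with its only pole at $y$ pulls back to a
holomorphic function on $X$ with finitely many zeroes. Such a function
is bounded, contrary to (i).
\end{proof}

\begin{lem}\label{lem-group}
If $X$ is deep and is a commutative group, no element of $\cA$ has a
pole.
\end{lem}
\begin{proof}
Suppose $f\in\cA$ has a pole, and let $\varphi:X\to Y$ be as above. For
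$K'/K$ finite Galois, $\cA\otimes_KK'$ is the analogous algebra for
$X_{K'}$. A translation preserves $|\cdot|_n$ for large $n$. So
$H:=X(\bar K)$ acts on $\cA\otimes_K\bar K$ and on $Y_{\bar K}$, and
$\varphi$ is equivariant. The fibre through a pole of $f$ is finite, and
all nonempty fibres are translates of it. By Lemma \ref{lem-curve}(iii)
the map $\varphi$ is surjective. Hence the quotient of $H$ by a finite
subgroup $N$ acts simply transitively on $Y(\bar K)$.

A curve of genus $\geq2$ has only finitely many automorphisms, and every
automorphism of $\mathbb{P}^1$ has a fixed point. So $Y$ has genus one
and $H/N$ is its group of translations. This group has $\ell$-torsion
for any prime $\ell\neq p$. But the group law of $X_\Omega$ is a formal
group law over $o_\Omega$, so multiplication by $\ell$ is bijective on
$H$, and hence on $H/N$. This is a contradiction.
\end{proof}

\begin{theo}\label{thm-rank}
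For a twisted disc $X$ over $K$ exactly one of the following holds.
\begin{itemize}
\item[$(0)$] $\Cl(X)$ is a torsion group.
\item[$(1)$] A finite divisor has finite order in $\Cl(X)$ if and only
if its degree is zero.
\item[$(\infty)$] $\Cl(X)$ has infinite rank.
\end{itemize}
In case $(0)$ the space $X$ is moderate, and in case $(\infty)$ it is
deep. If $X$ is deep and either carries a nonconstant bounded
holomorphic function or is a commutative group, then $D(X)\to\Pic(X)$ is
injective.
\end{theo}
\begin{proof}
If $X$ is moderate, Prop.~\ref{prop-moderate} gives $(0)$ or $(1)$. Let
$X$ be deep. If no element of $\cA$ has a pole, Lemma \ref{lem-residue}
shows that $D(X)\to\Pic(X)$ is injective. Together with Lemmas
\ref{lem-curve}(i) and \ref{lem-group} this proves the last assertion.
In the remaining case we have $\varphi:X\to Y$, and every principal
finite divisor is the pullback of a principal divisor on $Y$.

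Suppose that $\varphi(\xi_1)=\varphi(\xi_2)$ for two distinct
$\bar K$-points. The map $\varphi$ is open on $\bar K$-points and has
isolated ramification, so we may assume that it is \'etale at both
$\xi_i$. Let $K'/K$ be finite with $\xi_i\in X(K')$. Then $\varphi$ maps
disjoint neighbourhoods of the $\xi_i$ in $X(K')$, on which it is
\'etale, bijectively onto one open set $U\subseteq Y(K')$. Infinitely
many points of $U$ have residue field exactly $K'$. Above each of them
we obtain two distinct closed points $x_1,x_2$ of $X$ at which $\varphi$
is \'etale. The maps $\ord_{x_1}-\ord_{x_2}$ give infinitely many
linearly independent homomorphisms $\Cl(X)\to\Z$. We are in case
$(\infty)$.

Suppose finally that $\varphi$ is injective on $\bar K$-points. Then it
is \'etale, and it is bijective on $\bar K$-points by Lemma
\ref{lem-curve}(iii). Hence $\Cl(X)=\Pic(Y)$, compatibly with degrees.
If $Y$ has genus zero we are in case $(1)$. If $Y$ has genus $g>0$, the
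$K$-points of its Jacobian contain a copy of $o_K^g$, and they agree
with $\Pic^0(Y)$ up to torsion. We are then in case $(\infty)$.
\end{proof}

\section{Picard groups over local fields}\label{sec-local}

In this section $K/\Q_p$ is finite. The first proposition adapts the
compactness arguments of \cite{Sch} to a general twisted disc.

\begin{prop}\label{prop-prop}
Each $\Pic(X_n)$ is a finite $p$-group, and
$\Pic(X)=\varprojlim_n\Pic(X_n)$.
\end{prop}
\begin{proof}
Choose a Galois extension $K'/K$, with group $\Delta$ of finite order
$g$, over which $X_{n+1}=\{|z|\leq1\}$ and $X_n=\{|z|\leq\theta\}$ with
$\theta\in|K'^\times|$, $\theta<1$. For $i=n,n+1$ let
$W_i:=\Os(X_{i,K'})^\times/K'^\times$. We identify $W_i$ with the group
of units with constant term $1$. It is a torsion-free $\Z_p$-module.
Galois descent and Hilbert 90 give
\[\Pic(X_i)=H^1(\Delta,\Os(X_{i,K'})^\times)\hookrightarrow
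H^1(\Delta,W_i),\]
so $\Pic(X_n)$ is $p$-primary. Since $g$ kills $H^1(\Delta,W_n)$, this
group injects into $H^1(\Delta,W_n/W_n^g)$. The subgroup $W_n^g$ of
$g$-th powers is open in $W_n$. The image of $W_{n+1}$ in $W_n$ lies in
the compact subgroup $1+zo_{K'}[[z]]$. So $W_{n+1}$ has finite image in
$W_n/W_n^g$, and $\Pic(X_{n+1})$ has finite image in $\Pic(X_n)$. This
image is everything, because $\Pic(X_n)$ is generated by closed points.

By \cite{Sch}, \S4.4 the map $\Pic(X)\to\varprojlim_n\Pic(X_n)$ is
surjective with kernel $\varprojlim_n^{(1)}A_n^\times$. The group
$A_n^\times/K^\times=W_n^\Delta$ is closed in $W_n$, and the image of
$A_{n+1}^\times/K^\times$ in it is relatively compact. The system
$(A_n^\times/K^\times)_n$ is thus pro-isomorphic to a system of compact
groups, and its $\varprojlim^{(1)}$ vanishes. So does that of the
constant system $K^\times$.
\end{proof}

For $K'/K$ finite and $\xi\in X(K')$ let $[\xi]\in D(X)$ be the divisor
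with $[\xi]_\Omega=\sum_\sigma\sigma\xi$, where $\sigma$ runs through
the $K$-embeddings $K'\to\bar K$.

\begin{lem}\label{lem-constant}
The class of $[\xi]$ in $\Pic(X_n)$ is a locally constant function of
$\xi\in X_n(K')$. If $X$ is moderate, the class of $[\xi]$ in $\Pic(X)$
is locally constant on $X(K')$, and $\Cl(X)$ is countable.
\end{lem}
\begin{proof}
Let $\xi'$ be close to $\xi$ and $D=[\xi']-[\xi]$. For all $n$ we have
\[|f_D-1|_n\leq r_1^{-1}\max_\sigma|Z(\sigma\xi')-Z(\sigma\xi)|.\]
Now apply Lemma \ref{lem-principal}. For the last claim note that there
are countably many $K'$ and that each $X(K')$ is second countable.
\end{proof}

We will use Epp's theorem in the following form (\cite{Epp}, \cite{Ku}).
Let $F$ be a discretely valued extension of $K$ such that the largest
perfect subfield of its residue field is finite. Then there is a finite
extension $K'/K$ with $|(FK')^\times|=|K'^\times|$, for any extension of
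the absolute value to the compositum.

\begin{prop}\label{prop-split}
If $\Cp$ splits $X$ and $\Cl(X)$ is a torsion group, then a finite
extension of $K$ splits $X$.
\end{prop}
\begin{proof}
There is $f\in\Os(X)$ whose divisor is finite and of degree $m\geq1$.
Enlarging $K$ and rescaling $f$, we may assume that the origin is
rational and that $f$ has supremum norm $|f|_\infty=1$. The existence of
$f$ shows that $X$ is moderate, also after any further finite extension.

Let $k$ be the residue field of $K$ and $\varpi$ a prime element. Put
\[R:=o_{\Cp}[[Z]],\qquad A:=R\cap\Os(X)=R^{G_K},\qquad S:=o_K[[T]].\]
The series $f\in R$ has Weierstrass degree $m$. So $T\mapsto f$ makes
$R$ a free $o_{\Cp}[[T]]$-module with basis $1,Z,\dots,Z^{m-1}$. The
characteristic polynomial of an element $a\in A$ on this module is
$G_K$-invariant and thus has coefficients in $S$. Hence $\Quot(A)$ has
degree $\leq m$ over $\Quot(S)$. The multiplicative norm
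$|\cdot|_\infty$ restricts to the $\varpi$-adic norm on $S$. On
$\Quot(A)$ it is therefore discrete, with residue field finite over
$k((T))$. By Epp's theorem we may enlarge $K$ once more and assume
$|A|_\infty\subseteq|K|$.

Consider the coefficientwise reduction $R\to\bar R:=\bar k[[Z]]$. If
$a\in A$ reduces to zero, the lower coefficients of its characteristic
polynomial lie in $\varpi S$. Then $|a|_\infty<1$, and so
$a\in\varpi A$. Thus $A/\varpi\subseteq\bar R^{G_K}$. The
$k[[T]]$-module $\bar R^{G_K}$ is torsion-free and separated, and modulo
$T$ it embeds into the finite dimensional space $(\bar R/T)^{G_K}$. So
it is finite free, and so is $A/\varpi$. Lift a basis of $A/\varpi$ to
$e_1,\dots,e_s\in A$. These elements generate $A$ over $S$. Their
reductions are $G_K$-invariant and linearly independent over $k((T))$,
hence over $\bar k((T))$. In particular $s\leq m$.

Choose $\lambda$ with $\lambda(1)=1$. By Lemma \ref{lem-key} we have
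$\lambda_*(\Cp[Z])\subseteq A[1/p]$, so $A[1/p]$ is dense in every
$A_n$. Hence for each $\beta\in\B(\Cp)$ the $e_i$ span the
$m$-dimensional space $R[1/p]/(f-\beta)$, which is a quotient of
$\Os(X_{n,\Cp})$ for large $n$. It follows that $s=m$, and that the
determinant of the $e_i$ with respect to $1,\dots,Z^{m-1}$ is an element
of $o_{\Cp}[[T]]$ without zeroes on $\B$. Its reduction is nonzero, so
it is a unit. The $e_i$ thus form a basis of $R$ over $o_{\Cp}[[T]]$.

Consequently the reductions of $f,e_1,\dots,e_m$ do not all lie in the
closed subring $\bar k+Z^2\bar k[[Z]]$. So some $a\in A$ has a unit as
its coefficient of $Z$. Then $a-a(0)$ defines an isomorphism
$X\to\B_K$.
\end{proof}

\begin{theo}\label{thm-local}
Let $X$ be a twisted disc over a finite extension $K$ of $\Q_p$. Then
$\Pic(X)$ is a pro-$p$ group. If $\Cp$ splits $X$, the following are
equivalent:
\begin{itemize}
\item[(a)] a finite extension of $K$ splits $X$;
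\item[(b)] $\Pic(X)$ is finite;
\item[(c)] some finite divisor of nonzero degree has finite order in
$\Pic(X)$.
\end{itemize}
\end{theo}
\begin{proof}
The first claim is Prop.~\ref{prop-prop}. Clearly (b) implies (c), and
(c) implies (a) by Thm.~\ref{thm-rank} and Prop.~\ref{prop-split}.

Let $K'/K$ be a finite Galois extension which splits $X$. The norm of a
coordinate has a finite divisor of positive degree, so $X$ is moderate.
Let $\mathcal{M}$ be a line bundle on $X$. Since $\Pic(\B_{K'})=0$ by
Prop.~\ref{prop-prop}, the bundle $\mathcal{M}_{K'}$ has a generator
$e$, and $\sigma e=u_\sigma e$ with units $u_\sigma$. For suitable
$c\in K'$ the trace $\Tr(ce)=(\sum_\sigma\sigma(c)u_\sigma)e$ is a
nonzero section of $\mathcal{M}$. The factor in brackets is a bounded
power series over a discretely valued field, so it has finitely many
zeroes. Hence $\Pic(X)=\Cl(X)$. This group is profinite, and it is
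countable by Lemma \ref{lem-constant}. It is therefore finite.
\end{proof}

Remark: Some condition on the splitting field is needed here. An open
disc whose radius is not in $p^\Q$ has trivial Picard group, but it does
not become the unit disc over any finite extension.

\section{$p$-adic Fourier theory}\label{sec-fourier}

\subsection{$p$-divisible groups}
In this subsection $K/\Q_p$ is finite, so that $\Pic(X)$ is a
$\Z_p$-module.

\begin{prop}\label{prop-Zp}
If $X$ is deep and is a commutative group, its closed points are
$\Z_p$-linearly independent in $\Pic(X)$.
\end{prop}
\begin{proof}
Let $\sum_{x\in\Sigma}a_xx$ be a relation, with $\Sigma$ finite and
nonempty and $0\neq a_x\in\Z_p$. Since $\Pic(X_n)$ is finite, there are
$D_n\in D(X)$ with support in $\Sigma$ which converge coefficientwise to
$\sum a_xx$ and satisfy $D_n=\dv(g_n)$ on $X_n$. The differentials
$\eta_n=dg_n/g_n$ have only simple poles, all in $\Sigma$, and
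$|\eta_n|_m\leq1$ for $m\leq n$. As $K$ is locally compact, restriction
from $X_{m+1}$ to $X_m$ takes bounded sets of such differentials to
relatively compact sets. So a subsequence converges to a differential
$\eta$ on $X$ with residues $a_x$, no other poles, and $|\eta|_m\leq1$
for all $m$. A nonzero invariant differential $\eta_0$ on $X$ is a unit
times $dZ$. Hence $\eta/\eta_0$ lies in $\cA$ and has a pole, contrary
to Lemma \ref{lem-group}.
\end{proof}

Now let $X$ be a commutative group over $K$ such that $X_{\Cp}$ is the
generic fibre of a one dimensional formal group $\cG$ over $o_{\Cp}$ of
finite height $h$. Let $T$ be the Tate module of $X(\bar K)$ and
$V:=T[1/p]$. The group $G_K$ acts semilinearly on $\cG$, and hence on
all objects functorially attached to $\cG$. We recall three of them.

First, for $F\in\Os(X_{\Cp})$ put $\delta F(x,y):=F(x+y)-F(x)-F(y)$,
using the group law of $X$. Let $Q$ be the space of $F$ with $\delta F$
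bounded, and $Q^b\subset Q$ the subspace of bounded functions. Then
$\mathbb{D}:=Q/Q^b$ is the rational Dieudonn\'e module of $\cG$. It has
dimension $h$ over $\Cp$ and is dual to the Lie algebra, over $\Cp$, of
the universal vector extension of $\cG$ (\cite{Ka}, \S5).

Second, there is a canonical $B_{dR}^+$-lattice
$\Xi\subset V\otimes B_{dR}$ which contains $V\otimes B_{dR}^+$ with
quotient $\Lie\cG\otimes\Cp$, and $\Xi\otimes_{B_{dR}^+}\Cp$ is dual to
$\mathbb{D}$ (\cite{SW}, Prop.~5.1.6).

Third, the functor which attaches to a $p$-divisible group over
$o_{\Cp}$ its Tate module $T$ together with the Hodge-Tate subspace
$\Lie\otimes\Cp\subseteq T\otimes\Cp(-1)$ is an equivalence onto the
category of all such pairs (\cite{SW}, Thm.~B).

\begin{lem}\label{lem-dieudonne}
If $X$ is moderate, $\mathbb{D}$ is spanned by the image of
$Q_K:=Q\cap\Os(X)$.
\end{lem}
\begin{proof}
We give $Q$ the norm $\|F\|:=\max(|\delta F|_\infty,|F|_1)$, where
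$|\cdot|_\infty$ is the supremum norm and $|\cdot|_1$ is the norm on
$X_1$. We have $F(px)-pF(x)=\sum_{i=1}^{p-1}\delta F(ix,x)$, and
multiplication by $p$ is surjective on $X(\Cp)$. Hence
$\|F\|=|F|_\infty$ for $F\in Q^b$.

Let $c:=2\sup_n\eps_n^{-1}$. We claim that
\begin{equation}\label{Qbound}
\lambda_*Q\subseteq Q_K\quad\text{and}\quad
\|\lambda_*F\|\leq c^2\|\lambda\|\,\|F\|.
\end{equation}
Let $\ell:A_n\to K$ be continuous and linear, with $\Cp$-linear
extension $\ell_{\Cp}$. We have
$\lambda(\ell_{\Cp}g)=\ell(\lambda_*g)$ for all $\lambda$. So
(\ref{HB}) and Lemma \ref{lem-key} give
$\|\ell_{\Cp}\|\leq c\|\ell\|$ for the Gauss norm. We apply this to the
coordinate forms of an orthogonal $K$-basis $(e_i)$ of $A_n$. The Gauss
norm on $X_{n,\Cp}\times X_{n,\Cp}$ is the tensor product norm. So a
function $\Phi=\sum c_{ij}e_i\otimes e_j$ on this bidisc satisfies
$|c_{ij}||e_i|_n|e_j|_n\leq c^2|\Phi|$. Therefore
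$|(1\otimes\lambda)\Phi|\leq c^2\|\lambda\|\,|\Phi|$. Since the group
law is defined over $K$, the operator $\delta$ commutes with
$1\otimes\lambda$, and (\ref{Qbound}) follows.

Let $Q_K^b:=Q_K\cap Q^b$. The space
$Q_K/Q_K^b\subseteq\mathbb{D}^{G_K}$ has finite dimension. Lift a basis
to $E_1,\dots,E_s\in Q_K$, and write $E_a=\sum a_iE_i$ for $a\in K^s$.
The subspace $Q_K^b$ is complete, hence closed in $Q_K$. So the two
projections of $Q_K=\{E_a\}\oplus Q_K^b$ are bounded. Each $E_a$ with
$a\neq0$ is an unbounded function, and the unit sphere of $K^s$ is
compact. Hence for every real $M$ there is $n$ with
$|E_a|_n\geq M|a|$ for all $a\in K^s$.

Let $(c_j)$ be an orthogonal $K$-basis of $\Cp$ with coordinate forms
$\lambda_j$. Let $F\in Q$. Then $F=\sum_jc_jF_j$ with
$F_j=\lambda_{j*}F$, and the sum converges for each $|\cdot|_n$. Write
$F_j=E_{a(j)}+b_j$ with $b_j\in Q_K^b$. By (\ref{Qbound}) there is a
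constant $c'$ with $|c_jb_j|_\infty\leq c'$ for all $j$. For $M$ and $n$
as above we obtain
\[M\,|c_j|\,|a(j)|\leq|c_jE_{a(j)}|_n\leq\max(|c_jF_j|_n,\,c').\]
So $\limsup_j|c_j||a(j)|\leq c'/M$. As $M$ is arbitrary, the sum
$\sum_jc_ja(j)$ converges to some $\alpha\in\Cp^s$. Then
$F-\sum_i\alpha_iE_i=\sum_jc_jb_j$ is bounded by $c'$.
\end{proof}

We give the cyclotomic character the Hodge-Tate weight $1$.

\begin{theo}\label{thm-groups}
For $X$ as above the following are equivalent:
\begin{itemize}
\item[(a)] the closed points of $X$ are $\Z_p$-linearly dependent in
$\Pic(X)$;
\item[(b)] $V$ is de Rham with Hodge-Tate weights $(1,0,\dots,0)$;
\item[(c)] $X$ has potentially good reduction, i.e.\ for some finite
$K'/K$ the group $X_{K'}$ is the generic fibre of a formal group over
$o_{K'}$;
\item[(d)] $\Pic(X)$ is finite.
\end{itemize}
\end{theo}
\begin{proof}
Assume (a). Then $X$ is moderate by Prop.~\ref{prop-Zp}. By the
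preceding lemma $\Xi\otimes\Cp$ has a $G_K$-invariant basis. Since
$H^1(G_K,\Cp(i))=0$ for $i\geq1$ by \cite{Ta}, it lifts to an invariant
basis of $\Xi$. So $V$ is de Rham. Its weights are as stated, because
$V\otimes B_{dR}^+$ has colength one in $\Xi$.

Assume (b). By the $p$-adic monodromy theorem \cite{Be} we may enlarge
$K$ and assume that $V$ is semistable. The filtration of $D_{st}(V^*)$
has jumps in $\{0,1\}$, so its slopes lie in $[0,1]$. Suppose the
monodromy operator is nonzero. It lowers slopes by one, so the part of
slope zero is nonzero. This part is a weakly admissible subobject with
trivial filtration. It corresponds to a nonzero unramified quotient
$V_0$ of $V$. The Hodge-Tate line $\Lie X\otimes_K\Cp$ of $\cG$ is
spanned by an invariant vector, so it maps to zero in
$V_0\otimes\Cp(-1)$ by \cite{Ta}. The classification recalled above now
gives a nonzero map from $\cG$ to an \'etale $p$-divisible group. This
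is impossible, as $\cG$ is connected.

So $V$ is crystalline with weights in $\{0,1\}$. By \cite{Ki},
Cor.~2.2.6 it comes from a $p$-divisible group $\mathcal{H}$ over $o_K$,
and after an isogeny the Tate module of $\mathcal{H}$ is $T$. The
Hodge-Tate subspaces of $\mathcal{H}$ and $\cG$ both equal the line
spanned by $(V\otimes\Cp(-1))^{G_K}$. Hence
$\mathcal{H}_{o_{\Cp}}\cong\cG$. This isomorphism is $G_K$-equivariant,
since it is so on Tate modules. Taking invariants in the rings of
functions gives (c).

Finally, (c) implies (d) by Thm.~\ref{thm-local}, and (d) clearly
implies (a).
\end{proof}

\subsection{The character variety}
Let $L/\Q_p$ be of finite degree $d\geq2$, with ring of integers $o$.
Let $L\subseteq K\subseteq\Cp$ be any complete field,
$I_K\subseteq G_K$ its inertia group and $X:=\hol_K$. We recall from
\cite{ST}, \S3 (see also \cite{Sch}, \S4.1) that $X_{\Cp}$ is the
generic fibre of a Lubin-Tate group $\G$ for $o$, with coordinate $Z$.
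The descent datum is
\[\sigma(Z)=[\tau(\sigma)^{-1}](Z),\]
where $\tau:G_L\to o^\times$ describes the action on the Tate module of
the dual of $\G$. There is a period $\omega\in\Cp^\times$ with
$\sigma(\omega)=\tau(\sigma)\omega$, so that $t:=\omega\log_\G(Z)$ is
defined over $L$.

We also recall two facts from \cite{CG}, \S2 and \cite{GR}, \S6.6. The
field $K$ is perfectoid if and only if the differents over $\Q_p$ of its
subfields of finite degree have unbounded valuation. In that case the
trace of any finite extension $K'/K$ maps the maximal ideal of $o_{K'}$
onto that of $o_K$.

\begin{lem}\label{lem-perfectoid}
Over a perfectoid field $K$ every twisted disc is moderate.
\end{lem}
\begin{proof}
Let $z$ identify $X_{n,K'}$ with the closed unit disc, where $K'/K$ is
finite Galois. Choose $c\in K'$ with $\Tr(c)=1$ and $|c|\leq2$. The
differential $\Tr_{K'/K}(c\,dz/z)$ has total residue $1$ and norm
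$\leq2$. So $\eps_n\geq1/2$.
\end{proof}

\begin{lem}\label{lem-deep}
If $K$ is not perfectoid, $\hol_K$ is deep.
\end{lem}
\begin{proof}
Let $v$ be the valuation with $v(p)=1$, and let $c$ bound the valuations
of the differents of the subfields $F\subseteq K$ of finite degree. The
different of $\Q_p(\mu_{p^k})$ has valuation $\geq k-1$, so that of
$F(\mu_{p^k})/F$ has valuation $\geq k-1-c$. Passing to the limit over
$F$ we obtain
\begin{equation}\label{trace}
|\Tr_{K(\mu_{p^k})/K}(y)|\leq p^{c+2-k}|y|.
\end{equation}

Let $\kappa$ be a character of $o$ of order $p^k$. It is a point of $X$
with residue field $K(\mu_{p^k})$, and all its conjugates lie in the
cyclic group $H$ generated by $\kappa$. Put
\[f:=\prod_{\xi\in H,\ \xi\neq\kappa}(Z-Z(\xi)).\]
A point $\xi$ of $\G$ of exact order $p^i>1$ has
$v(Z(\xi))\leq p^{-d(i-1)}$, and translations are isometries. Since
$d\geq2$ it follows that
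\[v(f(\kappa))=\sum_{1\neq\xi\in H}v(Z(\xi))\leq
\sum_{i\geq1}p^ip^{-d(i-1)}\leq2p.\]
Choose $\lambda$ as in (\ref{HB}) for $y=f(\kappa)$, and let
$g:=\lambda_*f$. Summation over the conjugates of $\kappa$ is a linear
form defined over $K$, and its value on $f$ is $f(\kappa)$. Hence
$g(\kappa)$ has trace $1$. If $X$ were moderate, Lemma \ref{lem-key}
would bound $|g(\kappa)|$ independently of $k$. This contradicts
(\ref{trace}).
\end{proof}

\begin{lem}\label{lem-inertia}
$\Cl(\hol_K)$ is a torsion group if and only if $\tau(I_K)$ is finite.
\end{lem}
\begin{proof}
If the origin has finite order, there is $f=cZ^mu\in\Os(X)$ with
$m\geq1$ and $u\in1+Zo_{\Cp}[[Z]]$. Taking a power of $f$ and dividing
by a power of $p$, we may assume $|c|=1$. The reduction
$\bar f\in\bar{\mathbb{F}}_p[[Z]]$ is nonconstant, and it is fixed by
$Z\mapsto[a](Z)$ for all $a\in\tau(I_K)$. The group $o^\times$ acts
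faithfully on $\bar{\mathbb{F}}_p((Z))$, and this field is finite over
$\bar{\mathbb{F}}_p((\bar f))$. So $\tau(I_K)$ is finite.

Conversely, let $\tau(I_K)$ be finite. By Thm.~\ref{thm-rank} it
suffices to find a principal finite divisor of positive degree. Using
norms we may enlarge $K$ and assume $\tau(I_K)=1$. Then $Z$ and $\omega$
are defined over the completed maximal unramified extension $E$ of $K$.
As $E$ has an orthonormal $K$-basis, there is a $K$-linear form
$\lambda:E\to K$ with $\lambda(1/\omega)=1$ and $\|\lambda\|=|\omega|$.
On each finite subextension $\lambda$ is of the form $\Tr(c\,\cdot)$
with $|c|\leq|\omega|$. Hence
$|(1\otimes\lambda)g|_n\leq|\omega||g|_n$ for all $g\in\Os(X_E)$. So the
function $(1\otimes\lambda)Z\in\Os(X)$ is bounded by $|\omega|$. Since
$Z=t/\omega+\dots$, its expansion at the origin is
$t+\dots=\omega Z+\dots$. It is therefore $Z$ times a unit.
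\end{proof}

The three lemmas and Thm.~\ref{thm-rank} together give the following
theorem.

\begin{theo}\label{thm-char}
Let $L\neq\Q_p$ and let $L\subseteq K\subseteq\Cp$ be a complete field.
\begin{itemize}
\item[(i)] If $K$ is not perfectoid, $D(\hol_K)\to\Pic(\hol_K)$ is
injective.
\item[(ii)] If $K$ is perfectoid and $\tau(I_K)$ is infinite, a finite
divisor has finite order in $\Pic(\hol_K)$ if and only if its degree is
zero.
\item[(iii)] If $\tau(I_K)$ is finite, then $K$ is perfectoid and every
finite divisor has finite order.
\end{itemize}
\end{theo}

The three cases occur for $L$, the completion of $L(\mu_{p^\infty})$ and
$\Cp$ respectively. For the second, note that $\tau(I_L)$ is open in
$o^\times$ by \cite{AB}, Lemma 2.6.3.

For finite $K/L$ the closed points are even $\Z_p$-linearly independent,
by Lemma \ref{lem-deep} and Prop.~\ref{prop-Zp}. We can also take into
account the action of $o^\times$ on $\hol$.

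\begin{prop}\label{prop-iwasawa}
If $K/L$ is finite, the classes of the rational points induce an
$o^\times$-equivariant injection
\[\Z_p[[\hol(K)]]\hookrightarrow\Pic(\hol_K).\]
In particular $\Pic(\hol_K)$ contains free $\Z_p[[o^\times]]$-modules of
every finite rank.
\end{prop}
\begin{proof}
The group $\hol(K)$ is compact, and the map exists by Lemma
\ref{lem-constant} and Prop.~\ref{prop-prop}. Let $\mu$ be a measure in
its kernel. For $a\in o$ let $\delta_a\in\Os(X)$ be the function
$\kappa\mapsto\kappa(a)$, which has absolute value one. Fix a large $n$.
An integral divisor $D$ on $\hol(K)$ sufficiently close to $\mu$ is the
divisor of a function $g$ on $X_n$. Then
\[\Big|\int\delta_a\,dD\Big|=|\res_n(\delta_a\,dg/g)|\leq\eps_n.\]
Since $X$ is deep, $\int\delta_a\,d\mu=0$. The $\delta_a$ span a
$K$-algebra which separates points. By Kaplansky's theorem it is dense
in the continuous functions on $\hol(K)$. Hence $\mu=0$.

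The group $o^\times$ acts on the function $t$ by scalar multiplication.
So it acts freely on the rational points with $t\neq0$, and there are
infinitely many such orbits. This gives the last assertion.
\end{proof}

\subsection{Two examples}
Let $K/\Q_p$ be finite. Our first example shows that case $(1)$ of
Thm.~\ref{thm-rank} occurs over $K$.

Choose $a_i\in\bar K$ with $a_i^{p^i}=1/p$ for $i\geq1$. Then $|a_i|$
decreases strictly to $1$, and $|\sigma a_i-a_i|<1$ for all
$\sigma\in G_K$. For a set $I$ of positive integers and $n\geq2$ put
\[s_n:=\sum_{i\in I,\ i<n}a_i,\qquad
U_n:=\{w:|w-s_n|<|a_{n-1}|\}.\]
These discs are nested and $G_K$-stable. The sets $\bigcap_nU_n$ for
different $I$ are disjoint open subsets of the separable space $\Cp$. So
we may choose $I$ with $\bigcap_nU_n=\emptyset$. The complements of the
$U_n$ in $\mathbb{P}^1$ are $K$-affinoids. Let $X$ be their increasing
union. Over a spherically complete extension of $\Cp$ it is the
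complement of a closed disc of radius one, so $X$ is a twisted disc.

It has the same closed points as $\mathbb{P}^1_K$. So $\Cl(X)$ is
generated by the point $\infty$. Suppose that $m\cdot\infty=\dv(f)$ with
$m\geq1$. Outside $U_n$ we then have
\[1/f=c\,(w-s_n)^m\Big(1+\sum_{j\geq1}b_j(w-s_n)^{-j}\Big),\qquad
|b_j|<|a_{n-1}|^j.\]
The polynomial part of this series does not depend on $n$, and its roots
lie in every $U_n$. This is impossible. So $\Cl(X)\cong\Z$. This
subgroup is dense in the pro-$p$ group $\Pic(X)$, whence
$\Pic(X)\cong\Z_p$.

\vskip8pt

The second example shows that in case $(\infty)$ the closed points need
not be independent. Let $L\subseteq K$ and $h:=\delta_1-1$ on $\hol_K$.
For small $c\in K^\times$ the function $h$ maps a disc $\{|Z|\leq r\}$
isomorphically onto the closed disc of radius $|c|$. Remove $\{|Z|<r\}$
from $\hol_K$ and glue in a disc $\{|s|\leq1\}$ along $|s|=1$ by means
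of
\[h=c\,(s+p/s).\]
Call the result $X$. Over $\Cp$ the same operation on the projective
$Z$-line gives a curve with reduction $\mathbb{P}^1$, hence a projective
line. In it $X_{\Cp}$ is the complement of the closed disc
$\{|Z|\geq1\}$. So $X$ is a twisted disc split by $\Cp$.

For $r_n>r$ the completion of $F_n$ and the map $\res_n$ depend only on
the annulus $r\leq|Z|\leq r_n$. So $X$ has the same $\eps_n$ as $\hol_K$
and is deep. The function $h$ is meromorphic on $X$ with a single simple
pole at $s=0$, and $h-1/p$ has a single zero. This is a nontrivial
relation between closed points. On the other hand, $h\in\cA$ vanishes at
the infinitely many characters of finite order outside $\{|Z|\leq r\}$
which are trivial on $\Z_p$. So the map $\varphi$ of Lemma
\ref{lem-curve} is not injective. By the proof of Thm.~\ref{thm-rank}
the group $\Cl(X)$ has infinite rank.

\end{document}
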